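# Optimal allocation for estimating exposure-time effect curves in stepped-wedge cluster-randomized trials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal stepped wedge allocations are known when the treatment effect is constant. When the effect is an unrestricted function of exposure time, designs have been chosen by numerical search or by comparing a few layouts. We solve the A-optimal allocation problem for the entire effect curve, to second order in the length of the trial. With $m$ interventions and $T$ follow-up periods, the smallest attainable total variance per curve, in standardized units, is
$$mT+\pi^{-1}\sqrt{mT}\,\log T+O(\sqrt T).$$
One explicit front-loaded stepped wedge attains this value for every intracluster correlation and under fixed cluster effects. For a single intervention, it asymptotically needs one quarter of the clusters of the best parallel trial, while equal allocation to the steps loses a factor of at least order $\log T$. We also show that every second-order optimal allocation has the same heavy tail of waiting times. Finally, order $\sqrt T\log T$ clusters suffice to attain the expansion, and first-order optimality persists under stationary serial correlation.

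**Keywords:** stepped wedge design, staggered rollout, exposure time, A-optimality, multi-arm trial, generalized least squares

## 1 Introduction

In a stepped-wedge cluster-randomized trial, clusters such as hospitals or communities move from control to intervention at randomly assigned times and do not move back [1]. The same layout is called a staggered rollout in economics and online experimentation. Once the numbers of clusters and periods are fixed, the main design decision is how many clusters should cross over at each time.

The conventional analysis combines period effects, cluster effects and a single treatment effect. For this model, Lawrie et al. [2] found the optimal allocation to the steps. Girling and Hemming [3] showed that the best large design is a hybrid of parallel and stepped components. However, many interventions build up or wear off, and Kenny et al. [4] showed that the constant effect estimator can then have the wrong sign. A standard remedy is to fit a separate effect for each exposure time, as in an event-study regression. Chen et al. [5] extended this model to trials with several interventions.

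Design theory for the exposure-time model is much less complete. Hughes et al. [6] gave power calculations for a given design, and Lee and Cheung [7] compared four fixed layouts. Kenny et al. [8] documented large losses of power and left optimal designs for time-varying estimands open. Halkiewicz and Alexeev [9] recently found, numerically, that front-loaded hybrids are best for the time-averaged effect. For a bounded number of lagged effects, Xiong et al. [10] formulated the A- and D-optimality problems, which concern the trace and determinant of the covariance matrix. Their analytical solution is for a different criterion, the trace of the information matrix. Basse et al. [11] derived minimax designs for calendar-time-specific contrasts without an outcome model.

To our knowledge, neither the best attainable precision for an unrestricted effect curve nor the allocation that attains it has been determined, even to first order. We determine both for long trials, with any fixed number of interventions. The solution differs from all of the designs with proved optimality properties above. Almost every cluster starts on the time scale $\sqrt T$, and a small remainder waits for times spread over all scales between $\sqrt T$ and $T$.

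Section 2 describes the designs, and Section 3 gives the model and criterion. Section 4 states the results. Section 5 works through a small example, and Section 6 discusses limitations. All proofs are in the Appendix.

## 2 Stepped wedge designs with unequal allocation

Consider $N$ clusters observed in follow-up periods $t=1,\dots,T$. These may be preceded by $b\ge0$ baseline periods in which every cluster is under control. There are $m\geq 1$ interventions, and each cluster receives at most one, as in the concurrent design of [5].

### 2.1 Sequences and allocations

A cluster in sequence $(k,d)$ remains under control through period $d$ and receives intervention $k$ from period $d+1$ onward. We call $d\in\{0,\dots,T\}$ its *delay*, so that $d=T$ means never treated. An *allocation* is a probability vector $\xi=(\xi_{kd})$. It is *exact* for $N$ clusters if every $N\xi_{kd}$ is an integer. Write
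$$p_d=\sum_k\xi_{kd},\qquad F_j=\sum_{d\le j}p_d,\qquad S(s)=\sum_{d\ge s}p_d,\qquad \mu=\sum_d d\,p_d .$$
Thus $S(s)$ is the share of clusters under control in period $s$, and $\mu$ is the mean delay.

The *standard stepped wedge* has $p_0=\dots=p_{T-1}=1/T$. A *parallel design*, with or without baseline, uses only the delays $0$ and $T$.

### 2.2 Front-loaded design

Let
$$a=\frac1\pi\sqrt{\frac Tm}.$$
The *front-loaded allocation* $\xi^*$ divides the clusters at each delay equally among the interventions and has
$$S(s)=\frac1{1+s/a+(s/a)^{2/3}}\quad(s=0,\dots,T-1),\qquad S(T)=0. \tag{1}$$
Every cluster is treated by the final period. The allocation does not depend on any variance component.

## 3 Linear mixed model and design criterion

The mean outcome of cluster $i$, in sequence $(k,d)$, during period $t$ is modelled as
$$\bar y_{it}=\beta_t+\delta_{k,t-d}+\alpha_i+\epsilon_{it}, \tag{2}$$
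where $\delta_{k,e}=0$ for $e\le0$. The period effects $\beta_t$ and the effect curves $\delta_k=(\delta_{k,1},\dots,\delta_{k,T})'$ are unrestricted. The $\alpha_i$ and $\epsilon_{it}$ are uncorrelated, with mean zero and variances $\tau^2$ and $\sigma^2$. With equal cluster-period sizes, this covers the exchangeable and nested exchangeable models.

Let $I$ be the identity matrix and $J$ the matrix of ones. Put
$$\rho=\frac{(T+b)\tau^2}{\sigma^2+(T+b)\tau^2},\qquad Q=I-\frac{\rho}{T+b}J .$$
We include $\rho=1$, which corresponds to fixed cluster effects. Let $Z_d\delta_k$ consist of $b+d$ zeros followed by $\delta_{k,1},\dots,\delta_{k,T-d}$.

The generalized least squares estimator of $\delta=(\delta_1',\dots,\delta_m')'$ has covariance $\sigma^2M(\xi)^{-1}/N$, where
$$\delta'M(\xi)\delta=\min_\beta\sum_{k,d}\xi_{kd}\,(Z_d\delta_k-\beta)'Q(Z_d\delta_k-\beta). \tag{3}$$
An A-optimal allocation minimizes the standardized total variance per curve,
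$$A(\xi)=\frac1m\operatorname{tr}M(\xi)^{-1}=\frac{N}{m\sigma^2}\sum_{k=1}^m\sum_{e=1}^T\operatorname{Var}(\hat\delta_{k,e}).$$
We set $A(\xi)=\infty$ if $M(\xi)$ is singular. The number of clusters needed for a given total variance is proportional to $A(\xi)$.

## 4 Behavior of the optimal allocation in long trials

Throughout, $m$ is fixed, while $b$ and $\rho$ may vary arbitrarily with $T$. Define
$$B(T)=mT+\frac1\pi\sqrt{mT}\,\log T .$$

**Theorem 1.**

(a) *For all $T\ge1$, $b\ge0$ and $\rho\in[0,1]$, every allocation satisfies*
$$A(\xi)\ge mT+\frac1\pi\sqrt{m(T+1)}\,\log(T+1)-\sqrt{T+1}.$$

(b) *There are $C$ and $T_0$, depending only on $m$, such that $A(\xi^*)\le B(T)+C\sqrt T$ for all $T\ge T_0$, $b\ge0$ and $\rho\in[0,1]$.*

*Consequently, $\min_\xi A(\xi)=B(T)+O(\sqrt T)$.*

For one intervention, the average variance of the estimated effects is therefore $(1+o(1))\sigma^2/N$. This is the variance one would obtain if all period and cluster effects were known and every cluster started in period 1.

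The second term of $B(T)$ balances two costs. Late starters supply no data on long exposures, which costs about $(ma/2)\log T$. They are nevertheless needed to separate slow changes in the effect curve from the secular trend, and uncertainty about that trend costs about $T\log T/(2\pi^2a)$. The value of $a$ in Section 2.2 minimizes the sum.

### 4.1 Consequences for commonly used designs

**Corollary 1.** *For all $T$, $b$ and $\rho$:*

(i) *every parallel design has $A\ge(1+\sqrt m)^2T$;*

(ii) *the standard stepped wedge has $A\ge mT\log T$;*

(iii) *every design that treats at most half of the follow-up cluster-periods has $A\ge2mT$.*

*In contrast, $A(\xi^*)/(mT)\to1$. The allocation $\xi^*$ is also asymptotically D-optimal, in that it minimizes $\{\det M(\xi)\}^{-1/(mT)}$ up to a factor $1+o(1)$.*

Part (iii) covers every rollout that is symmetric about the middle of follow-up, including the hybrids of [3].

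### 4.2 Shape of the optimal rollout

The exponent $2/3$ in (1) is a convenient choice. The tail $S(s)\approx a/s$, however, is forced.

**Theorem 2.** *Let $\xi_T$ be allocations with $A(\xi_T)=B(T)+o(\sqrt T\log T)$, and let $S_T$ be their control shares. If $s=T^\Gamma$ with $\Gamma$ uniform on $[1/2,1]$, then*
$$\frac{s\,S_T(s)}{a}\longrightarrow1\quad\text{in probability}.$$

Thus, at almost every time scale between $\sqrt T$ and $T$, an optimal design keeps a share of about $\sqrt{T/m}/(\pi s)$ of its clusters under control.

### 4.3 Designs with a limited number of clusters

The standard stepped wedge needs a cluster at each of its $T$ steps. The optimum can be reached with far fewer clusters.

**Theorem 3.** *There are $K$, $C$ and $T_0$, depending only on $m$, with the following property. If $T\ge T_0$ and $N\ge K\log T$, some exact allocation of $N$ clusters treats every cluster by period $T$ and satisfies*
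$$A(\xi)\le B(T)+C\left(\sqrt T+\frac{T\log T}{N}\right)$$
*for all $b$ and $\rho$ simultaneously. Conversely, every exact allocation of $N$ clusters has $A(\xi)\ge mT+T/N$.*

Hence $N/\log T\to\infty$ suffices for first-order optimality, and $N\ge\sqrt T\log T$ suffices for the full expansion. The converse shows that the latter requirement is sharp up to a logarithmic factor.

### 4.4 Serially correlated errors

**Proposition 1.** *In model (2), let the errors be uncorrelated across clusters and stationary within clusters. Suppose that they have variance $\sigma^2$ and a fixed continuous, positive spectral density.*

(a) *Uniformly over designs with $N$ clusters, every linear unbiased estimator has average variance at least $(1-o(1))m\sigma^2/N$ over the $mT$ effects.*

(b) *If $N/\log T\to\infty$, the designs of Theorem 3 attain $(1+o(1))m\sigma^2/N$ when the follow-up data are analyzed by ordinary least squares with period and cluster effects.*

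This includes exponentially decaying correlation. Neither the design nor the point estimator requires knowledge of the correlation structure.

## 5 An illustrative example

Front-loading can help even in a short trial. Take $m=1$, $T=3$ and $\rho=0$, with the four clusters in Table 1.

**Table 1.** Treatment effects in a front-loaded design with three follow-up periods.

| Cluster | Delay | $t=1$ | $t=2$ | $t=3$ |
|---|---|---|---|---|
| 1 | 0 | $\delta_{1,1}$ | $\delta_{1,2}$ | $\delta_{1,3}$ |
| 2 | 0 | $\delta_{1,1}$ | $\delta_{1,2}$ | $\delta_{1,3}$ |
| 3 | 1 | 0 | $\delta_{1,1}$ | $\delta_{1,2}$ |
| 4 | 3 | 0 | 0 | 0 |

By (3), the information matrices of this design and of the standard stepped wedge are, respectively,
$$\frac1{16}\begin{pmatrix}7&-2&0\\-2&7&-2\\0&-2&4\end{pmatrix},\qquad \frac19\begin{pmatrix}6&-2&-1\\-2&4&-1\\-1&-1&2\end{pmatrix}.$$
The corresponding values of $A$ are $194/19\approx10.2$ and $171/13\approx13.2$. The best parallel design has $A=12$. Relative to that design, cluster 3 gives up two control periods. In exchange, it observes two exposure effects at new calendar times, which averages out errors in the estimated period effects.

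## 6 Summary and discussion

We have determined the best attainable precision for unrestricted exposure-time effect curves, up to a remainder of order $\sqrt T$. The optimal rollout is fast at first and has a heavy tail. To this order, baseline periods, never-treated clusters and knowledge of the intracluster correlation give no further gain.

There are several limitations. The upper bounds are asymptotic, and we have not optimized their constants, so (1) need not perform well for small $T$. We do not give a closed-form optimum for fixed $T$; there the convex function $A$ should be minimized numerically. Our criterion concerns the whole curve, and a single summary such as the time-averaged effect can call for a different allocation. The gain also relies on the assumption in (2) that effects depend on exposure time but not on calendar time. Finally, under serial correlation we have identified only the leading term.

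## Appendix: Proofs

The constants $c,C>0$ may change from line to line and, outside A.7, depend only on $m$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\preceq$ for the Loewner order. From A.3 onward, $T$ is sufficiently large.

### A.1 Information matrices

Let $U$ be the shift on $\mathbb R^T$, given by $(Uv)_t=v_{t-1}$ with $v_0=0$. Let $Q_1=I-J/T$. Write $M_0$ and $M_1$ for the matrix (3) with $b=0$ and with $\rho=0$ and $\rho=1$, respectively.

If $x_+$ is the follow-up part of $x\in\mathbb R^{T+b}$, then $|Q_1x_+|^2\le x'Qx\le|x|^2$. Hence
$$M_1(\xi)\preceq M(\xi)\preceq M_0(\xi). \tag{A1}$$

We use two further facts.

- **Concavity.** The form (3) is a minimum of nonnegative linear functions of $\xi$. Thus $M_0$ and $M_1$ are concave in $\xi$. Also, $\xi\ge\theta\zeta$ entrywise implies $M_i(\xi)\succeq\theta M_i(\zeta)$.
- **Variance representation.** Let $Y,\tilde Y$ be independent copies of $U^d\delta_k$ with $(k,d)\sim\xi$. Then $\delta'M_0\delta=\frac12E|Y-\tilde Y|^2$ and $\delta'M_1\delta=\frac12E|Q_1(Y-\tilde Y)|^2$. Since $|Y|\le|\delta|$, reallocating mass $\theta$ changes either form by at most $4\theta|\delta|^2$.

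Put
$$P=\sum_dp_dU^d,\qquad D=\sum_dp_d(U^d)'U^d=\operatorname{diag}(F_{T-1},\dots,F_0).$$
For the symmetric allocation $\xi_{kd}=p_d/m$, expanding $E|Y|^2-|EY|^2$ gives
$$mM_0=(I-J/m)\otimes D+(J/m)\otimes(D-P'P). \tag{A2}$$
Chen et al. [5] use the corresponding Kronecker structure for the constant effect estimator.

When $p_0>0$, let $W=I-PD^{-1}P'$. This matrix is positive semidefinite, and it is positive definite exactly when $D-P'P$ is. For $\eta\ge0$ with $W+\eta I$ invertible, the Woodbury identity gives
$$\{(1+\eta)D-P'P\}^{-1}=\frac{D^{-1}+D^{-1}P'(W+\eta I)^{-1}PD^{-1}}{1+\eta}. \tag{A3}$$

### A.2 Proofs of Theorem 1(a) and Corollary 1

Assume $A(\xi)<\infty$. The function $\operatorname{tr}M_0(\xi)^{-1}$ is convex and is unchanged by relabelling the interventions. By the usual averaging argument [12], replacing $\xi_{kd}$ by $p_d/m$ cannot increase it. Therefore (A1)–(A3) give
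$$\begin{aligned}A(\xi)&\ge m\operatorname{tr}D^{-1}+\operatorname{tr}(D^{-1}P'W^{-1}PD^{-1})\\&\ge mT+m\mu+\operatorname{tr}\{(I-PP')^{-1}-I\}.\end{aligned} \tag{A4}$$
The second line uses $1/F_j\ge2-F_j$, $\sum_{j<T}(1-F_j)=\mu$, $D\preceq I$ and $0\prec W\preceq I-PP'$.

Let $n=T+1$. For $1\le j\le T$, put $\omega_j=\pi j/n$ and $\phi_j(t)=\sqrt{2/n}\,\sin(\omega_jt)$. The $\phi_j$ are orthonormal eigenvectors of the tridiagonal matrix with $2$ on the diagonal and $-1$ beside it. The eigenvalues are $4\sin^2(\omega_j/2)\le\omega_j^2$. The inverse $G$ of this matrix has entries $G_{st}=s(n-t)/n$ for $s\le t$, so
$$\operatorname{tr}(GU^d)=\frac{(n-d)^3-(n-d)}{6n},\qquad 2\operatorname{tr}\{G(I-U^d)\}\le nd .$$
Define $h_j=2\phi_j'(I-P)\phi_j\ge0$. Averaging the last inequality over $d$ gives
$$\sum_{j=1}^T\frac{h_j}{\omega_j^2}\le2\operatorname{tr}\{G(I-P)\}\le n\mu. \tag{A5}$$

Since $|P'\phi_j-\phi_j|^2\ge0$, we have $0<\phi_j'(I-PP')\phi_j\le\min(1,h_j)$. By the Cauchy–Schwarz inequality,
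$$\phi_j'\{(I-PP')^{-1}-I\}\phi_j\ge\max(0,h_j^{-1}-1).$$
Put $r=\lfloor\sqrt n\rfloor\le T$ and $z_j=h_j/(\omega_j\sqrt{n/m})$. Combining (A4) and (A5), we obtain
$$\begin{aligned}A(\xi)&\ge mT+\sum_{j\le r}\Big(\frac{mh_j}{n\omega_j^2}+\frac1{h_j}-1\Big)\\&=mT-r+\frac{\sqrt{mn}}\pi\sum_{j\le r}\frac{z_j+z_j^{-1}}j.\end{aligned} \tag{A6}$$
Now $z_j+z_j^{-1}\ge2$ and $\sum_{j\le r}1/j\ge\log(r+1)\ge\frac12\log n$. This proves Theorem 1(a).

For Corollary 1, use the first line of (A4). A parallel design has $D=P=p_0I$, so
$$A\ge T\{m/p_0+1/(1-p_0)\}\ge(1+\sqrt m)^2T.$$
The standard stepped wedge has $\operatorname{tr}D^{-1}=T\sum_{j\le T}1/j$. In case (iii), $\operatorname{tr}D\le T/2$, so $\operatorname{tr}D^{-1}\ge2T$.

Finally, $\operatorname{tr}M\le T$ for every allocation. The arithmetic–geometric mean inequality then gives
$$m\le\{\det M(\xi)\}^{-1/(mT)}\le A(\xi)/T.$$
The claims about $\xi^*$ follow from Theorem 1(b), proved next. ∎

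### A.3 Upper bound without cluster effects

Set $\eta=T^{-1/2}$. Let $X>0$ have survival function $1/(1+x+x^{2/3})$. Its density
$$f(x)=\frac{1+\frac23x^{-1/3}}{(1+x+x^{2/3})^2}$$
is decreasing and square integrable, and
$$0\le x^{-2}-f(x)\le4x^{-7/3}. \tag{A7}$$
The left inequality holds because $(x+x^{2/3})^2\ge x^2+2x^{5/3}$. The right one is trivial for $x\le1$. For $x\ge1$, it follows from $x^2f(x)\ge(1+2x^{-1/3})^{-2}$.

Let $q_d=\Pr(\lfloor aX\rfloor=d)$ for $d\ge0$. This sequence is nonincreasing, and for $d,s\geq 1$,
$$q_d\le a/d^2,\qquad \sum_{d\ge s}q_d\le a/s,\qquad \sum_{d\ge0}q_d^2\le C/a .$$
The last bound follows from the Cauchy–Schwarz inequality and $\int f^2<\infty$.

The delay under $\xi^*$ is $\min(\lfloor aX\rfloor,T-1)$. Let $\xi^\circ$ be the symmetric allocation with delay $\min(\lfloor aX\rfloor,T)$. Write $\hat q(\omega)=\sum_dq_de^{i\omega d}$ and $g=1-|\hat q|^2$.

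**Lemma 1.** *We have $g(\omega)\ge c\min(1,a|\omega|)$ on $[-\pi,\pi]$, and*
$$\frac1{2\pi}\int_{|\omega|\le1/a}\frac{d\omega}{g(\omega)+\eta}\le\frac{\log T}{2\pi^2a}+\frac Ca .$$

*Proof.* Let $\hat f$ be the characteristic function of $X$. By (A7) and $\int_0^\infty(1-\cos ux)x^{-2}dx=\pi|u|/2$,
$$2\operatorname{Re}\{1-\hat f(u)\}\ge\pi|u|-C|u|^{4/3}.$$
Also $|1-\hat f(u)|\le2|u|^{2/3}EX^{2/3}$. Therefore
$$1-|\hat f(u)|^2=2\operatorname{Re}\{1-\hat f(u)\}-|1-\hat f(u)|^2\ge\pi|u|-C|u|^{4/3}.$$
Because $X$ has a density, $|\hat f|$ is bounded away from 1 outside each neighborhood of 0. Hence $1-|\hat f(u)|^2\ge c\min(1,|u|)$.

Rounding changes $aX$ by less than 1, so
$$g(\omega)\ge1-|\hat f(a\omega)|^2-2|\omega|.$$
This proves the first claim for $|\omega|$ below a small constant. For larger $|\omega|$, monotonicity of $q$ gives $|(1-e^{i\omega})\hat q(\omega)|\le2q_0\to0$, and the claim follows again.

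For $1/T\le\omega\le1/a$, put $u=a\omega$. Then $1/a\le Cu$, so $g(\omega)\ge\pi u-Cu^{4/3}$. Together with $g(\omega)\ge cu$, this gives
$$1/g(\omega)\le1/(\pi u)+Cu^{-2/3}.$$
Integrate this bound, using $\log(T/a)=\frac12\log T+O(1)$. The range $|\omega|<1/T$ contributes at most $C/(T\eta)\le C/a$. ∎

**Lemma 2.** $\operatorname{tr}\{M_0(\xi^\circ)+\eta I\}^{-1}\le mB(T)+C\sqrt T$.

*Proof.* Let $u^{(e)}$ be column $e$ of $PD^{-1}$. It is a probability vector, with entry $q_d/F_{T-e}$ at position $e+d\le T$. By (A2), (A3) and $D\preceq I$,
$$\frac1m\operatorname{tr}\{M_0(\xi^\circ)+\eta I\}^{-1}\le m\operatorname{tr}D^{-1}+\sum_{e=1}^TR_e, \tag{A8}$$
where $R_e=(u^{(e)})'(W+\eta I)^{-1}u^{(e)}$. Moreover,
$$\operatorname{tr}D^{-1}\le T+a\int_0^{T/a}\frac{dx}{x+x^{2/3}}=T+3a\log\{1+(T/a)^{1/3}\}\le T+\frac a2\log T+Ca. \tag{A9}$$
It remains to bound $R_e$. Fix $e$, and write $u=u^{(e)}$, extended by zero to $\mathbb Z$.

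*Step 1: comparison with a translation-invariant form.* Put $w_l=\sum_{d\ge0}q_dq_{d+l}$. This sequence is nonincreasing, and $w_l\le q_l\le a/l^2$ for $l\ge1$. On $\ell^2(\mathbb Z)$ define
$$\mathcal E(\beta)=\sum_{x<y}w_{y-x}(\beta_y-\beta_x)^2+\eta\sum_y\beta_y^2=\langle\beta,(L+\eta)\beta\rangle,$$
where $L$ is the Fourier multiplier with symbol $g$. Split $\mathcal E=\mathcal E_{\rm in}+\mathcal E_{\rm out}$ according to whether $y\le T$ or $y>T$.

Extend $\beta\in\mathbb R^T$ by zero. Then $|\beta|^2=\sum_{i\le T}\sum_{d\le T-i}q_d\beta_{i+d}^2$, where $i$ runs over all integers up to $T$. Consequently,
$$\begin{aligned}\beta'W\beta&\ge\sum_{i\le T}\Big\{\sum_{d\le T-i}q_d\beta_{i+d}^2-\frac{(\sum_{d\le T-i}q_d\beta_{i+d})^2}{\sum_{d\le T-i}q_d}\Big\}\\&\ge\sum_{i\le T}\ \sum_{d<d'\le T-i}q_dq_{d'}(\beta_{i+d'}-\beta_{i+d})^2\\&=\sum_{x<y\le T}w_{y-x}(\beta_y-\beta_x)^2 .\end{aligned}$$
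The first inequality only subtracts additional squares, those with $i\le0$. The second uses Lagrange's identity and $\sum_{d\le T-i}q_d\le1$. It follows that
$$R_e\le\sup_{\beta\in\ell^2}\{2\langle u,\beta\rangle-\mathcal E_{\rm in}(\beta)\}.$$

*Step 2: reflection at the end of the trial.* Let $\psi=(L+\eta)^{-1}u$, and write $\beta=\psi+v$. The expression being maximized involves only coordinates up to $T$, so we may assume $v_y=v_{2T+1-y}$.

Then $\mathcal E_{\rm out}(v)\le3\mathcal E_{\rm in}(v)$. Indeed, the terms lying wholly beyond $T$ sum to $\mathcal E_{\rm in}(v)$. For a pair $x\le T<y$, reflecting $y$ shortens the distance and so does not decrease the weight. Each inside pair arises twice in this way.

Since $\langle u,\cdot\rangle=\mathcal E(\psi,\cdot)$, we have
$$2\langle u,\beta\rangle-\mathcal E_{\rm in}(\beta)=\mathcal E(\psi)+\mathcal E_{\rm out}(\psi)+2\mathcal E_{\rm out}(\psi,v)-\mathcal E_{\rm in}(v).$$
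Using $2\mathcal E_{\rm out}(\psi,v)\le3\mathcal E_{\rm out}(\psi)+\frac13\mathcal E_{\rm out}(v)$, we conclude that
$$R_e\le\mathcal E(\psi)+4\mathcal E_{\rm out}(\psi). \tag{A10}$$
Lemma 1, Parseval's identity and $|\hat u|\le1$ give
$$\mathcal E(\psi)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{|\hat u|^2}{g+\eta}\le\frac{\log T}{2\pi^2a}+\frac Ca+C|u|^2. \tag{A11}$$

Put $j=T-e$. If $j<a$, then $R_e\le5\mathcal E(\psi)\le C$, so these indices contribute at most $Ca$ to (A8). Assume from now on that $j\ge a$. Then $F_j\ge2/3$, and hence $|u|^2\le C/a$.

*Step 3: the energy beyond $T$.* Let $\nu=\eta+a/j\le2$ and $z=(L+\nu)^{-1}u$. Splitting the Fourier integrals at $|\omega|=1/a$ and applying Lemma 1 gives
$$\mathcal E(\psi-z)\le\frac1{2\pi}\int_{-\pi}^{\pi}\frac{(\nu-\eta)|\hat u|^2}{(g+\eta)(g+\nu)}\le\frac Ca\Big(1+\log\frac\nu\eta\Big)$$
and
$$|z|^2=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{|\hat u|^2}{(g+\nu)^2}\le\frac C{a\nu}.$$

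We bound $\mathcal E_{\rm out}(z)$ by the standard Caccioppoli cutoff argument. Let $\chi$ equal 0 up to $e+j/2$, equal 1 from $T$ onward, and be linear in between. For $x<y$,
$$(z_y-z_x)(\chi_y^2z_y-\chi_x^2z_x)\ge\tfrac12\chi_y^2(z_y-z_x)^2-2(\chi_y-\chi_x)^2z_x^2 .$$
Taking the inner product of $(L+\nu)z=u$ with $\chi^2z$ therefore yields
$$\frac12\sum_{x<y}w_{y-x}\chi_y^2(z_y-z_x)^2\le|\chi u|\,|z|+2|z|^2\sum_{l\ge1}w_l\min(1,4l^2/j^2).$$
The last sum is at most $Ca/j\le C\nu$. Also $|z|^2\le Cj/a^2$ and
$$|\chi u|^2\le C\sum_{d>j/2}a^2d^{-4}\le Ca^2/j^3.$$
The right side of the cutoff inequality is thus at most $C/j+C/a\le C/a$. Since $\eta|z|^2\le C/a$, we obtain $\mathcal E_{\rm out}(z)\le C/a$. Finally, $\nu/\eta\le1+T/j$, so
$$\mathcal E_{\rm out}(\psi)\le2\mathcal E_{\rm out}(z)+2\mathcal E(\psi-z)\le\frac Ca\{1+\log(1+T/j)\}.$$

Sum (A10) over $e$, using (A11) and $\sum_{j=1}^T\log(1+T/j)\le CT$. This gives
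$$\sum_eR_e\le\frac{T\log T}{2\pi^2a}+C\sqrt T.$$
The lemma follows from (A8) and (A9), because $ma/2=T/(2\pi^2a)=\sqrt{mT}/(2\pi)$. ∎

### A.4 Cluster effects and proof of Theorem 1(b)

For an integer $l\in[T/4,T/2]$, let $\zeta_l$ be uniform on the $3m$ sequences with delay $0$, $l$ or $T-1$.

**Lemma 3.** *We have $M_1(\zeta_l)\succeq cI$ and $M_1(\xi^*)\succeq c\eta I$.*

*Proof.* Fix $k$, and put $v=\delta_k$. Write
$$v-U^{T-1}v=c_1\mathbf 1+x,\qquad U^lv-U^{T-1}v=c_2\mathbf 1+y,$$
with $x,y\perp\mathbf 1$. By the variance representation, it suffices to show that $|v|\le C(|x|+|y|)$.

The coordinates $t\le l$ give $\sqrt l\,|c_2|\le|y|$. The coordinates $l<t<T$ give $c_1+x_{t-l}=c_2+y_t$, and hence $\sqrt{T-1-l}\,|c_1-c_2|\le|x|+|y|$. It follows that $|v-U^{T-1}v|\le C(|x|+|y|)$. Since $|U^{T-1}v|=|v_1|\le|v-U^{T-1}v|$, the first claim holds.

By (1), $\xi^*$ has mass at least $c\eta$ at each of the delays $0$ and $T-1$. It has mass at least $f(T/a)/a\ge c\eta/T$ at each $l\in[T/4,T/2]$. It therefore dominates $c\eta$ times the average of the $\zeta_l$, and concavity gives the second claim. ∎

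Suppose now that $\mathbf 1'\delta_k=0$ for all $k$. Hardy's inequality [13, Theorem 326] states that $\sum_d(d^{-1}\sum_{i\le d}x_i)^2\le4\sum_ix_i^2$. Hence
$$\begin{aligned}\delta'\{M_0(\xi^\circ)-M_1(\xi^\circ)\}\delta&=\frac{\operatorname{Var}(\mathbf 1'Y)}T\\&\le\frac1{mT}\sum_k\sum_{d=1}^{T-1}\frac a{d^2}\Big(\sum_{i=1}^d\delta_{k,T+1-i}\Big)^2\le4\eta|\delta|^2 .\end{aligned}$$
Passing from $\xi^\circ$ to $\xi^*$ moves mass at most $a/T\le\eta$. Thus, on a subspace of codimension $m$,
$$\delta'M_1(\xi^*)\delta\ge\delta'M_0(\xi^\circ)\delta-8\eta|\delta|^2.$$

Let $\lambda_i$ and $\kappa_i$ be the eigenvalues of $M_0(\xi^\circ)$ and $M_1(\xi^*)$, in increasing order. The Courant–Fischer theorem and Lemma 3 give
$$\kappa_{i+m}\ge\max(c\eta,\lambda_i-8\eta)\ge c'(\lambda_i+\eta)$$
for some $c'>0$. Consequently,
$$\frac1{\kappa_{i+m}}\le\frac1{\lambda_i+\eta}+\frac{C\eta}{(\lambda_i+\eta)^2}. \tag{A12}$$

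The lower bound already proved controls the last term. Take $\theta=C\eta$ with $C$ large enough that $\theta M_0(\zeta_l)\succeq2\eta I$, and set $\xi'=(\xi^\circ+\theta\zeta_l)/(1+\theta)$. Concavity gives
$$M_0(\xi^\circ)+2\eta I\preceq(1+\theta)M_0(\xi').$$
Theorem 1(a), applied to $\xi'$ with $b=\rho=0$, shows that $\sum_i(\lambda_i+2\eta)^{-1}\ge mB(T)-C\sqrt T$. By Lemma 2,
$$\sum_i\frac\eta{(\lambda_i+\eta)^2}\le2\sum_i\Big(\frac1{\lambda_i+\eta}-\frac1{\lambda_i+2\eta}\Big)\le C\sqrt T .$$
The remaining eigenvalues $\kappa_1,\dots,\kappa_m$ are at least $c\eta$. Together with (A12), Lemma 2 and $\kappa_{i+m}\ge c'(\lambda_i+\eta)$, this proves
$$\operatorname{tr}M_1(\xi^*)^{-1}\le mB(T)+C\sqrt T,\qquad\operatorname{tr}M_1(\xi^*)^{-2}\le CT. \tag{A13}$$
Theorem 1(b) follows from (A1). ∎

### A.5 Proof of Theorem 2

We use the notation of A.2. By (A4) and (A6), the hypothesis implies
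$$\mu=O(\sqrt T\log T),\qquad\sum_{j\le r}\frac{z_j+z_j^{-1}-2}j=o(\log T). \tag{A14}$$

Let $\Psi(\omega)=2\sum_dp_d(1-\cos\omega d)$. We have
$$\frac2n\sum_{t=1}^n\sin(\omega_jt)\sin\{\omega_j(t+d)\}=\cos\omega_jd,$$
and dropping the last $d$ terms gives $\phi_j'U^d\phi_j$. Hence $|h_j-\Psi(\omega_j)|\le4\mu/n$. Also $|\Psi'|\le2\mu$. It follows that
$$\frac{\Psi(\omega)}{\pi a\omega}=\{1+o(1)\}z_j+o(1),$$
uniformly over $\omega\in[\omega_j,\omega_{j+1})$ and $\log^2T\le j\le r$.

Fix $u>0$, and take $\omega=u/s$ with $s=T^\Gamma$. This frequency falls in the $j$th interval with probability at most $2/(j\log T)$. It falls outside the stated range of $j$ with probability $o(1)$. By (A14), $(s/a)\Psi(u/s)\to\pi u$ in probability. Fubini's theorem then gives $E\Delta_T(s)\to0$, where
$$\Delta_T(s)=\int_0^\infty\min\{1,|(s/a)\Psi(u/s)-\pi u|\}\,e^{-u}\,du .$$

Suppose that the theorem fails. Along a subsequence, we can then choose deterministic values $s=s_T$ such that $\Delta_T(s)\to0$ while $sS_T(s)/a$ stays bounded away from 1.

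The function $\exp\{-(s/a)\Psi(u/s)\}$ is the characteristic function of a compound Poisson law. Its Lévy measure $\Lambda_T$ has mass $sp_d/a$ at each of $\pm d/s$, for $d\ge1$. These characteristic functions converge locally in measure to $e^{-\pi|u|}$. By Parseval's identity and dominated convergence, the laws converge weakly to the Cauchy law with Lévy measure $x^{-2}dx$.

Weak convergence of infinitely divisible laws implies convergence of their Lévy measures against bounded continuous functions that vanish near 0 [14, Theorem 8.7]. The limit measure has no atom at 1, so
$$sS_T(s)/a=\Lambda_T[1,\infty)\to\int_1^\infty x^{-2}dx=1.$$
This is a contradiction. ∎

### A.6 Proof of Theorem 3

Let $\theta=K\log T/(2N)\le1/2$ and $\xi=(1-\theta)\xi^*+\theta\zeta_l$. Lemma 3, (A13) and concavity give
$$\operatorname{tr}M_1(\xi)^{-1}\le mB(T)+C(\sqrt T+\theta T),$$
$$\operatorname{tr}M_1(\xi)^{-2}\le CT,\qquad\|M_1(\xi)^{-1}\|\le C\min(\sqrt T,\theta^{-1}),$$
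with $C$ independent of $K$.

On $\mathbb R^{mT}\times\mathbf 1^\perp$, let $H_{kd}$ represent the form $|Q_1U^d\delta_k-\beta|^2$. Then $0\preceq H_{kd}\preceq2I$. Put $H=\sum\xi_{kd}H_{kd}$, and define $\bar Z\delta=\sum\xi_{kd}Q_1U^d\delta_k$, so that $\|\bar Z\|\le1$. Block inversion gives
$$H^{-1}=\begin{pmatrix}0&0\\0&I\end{pmatrix}+\begin{pmatrix}I\\\bar Z\end{pmatrix}M_1(\xi)^{-1}\begin{pmatrix}I&\bar Z'\end{pmatrix}.$$
Thus $\operatorname{tr}H^{-2}\le CT$ and $\|H^{-1}\|\le C\min(\sqrt T,\theta^{-1})$.

Draw $N$ sequences independently from $\xi$. Let $\hat\xi$ be their empirical allocation, let $\hat H=\sum\hat\xi_{kd}H_{kd}$, and put $\Delta=\hat H-H$.

We use the matrix Chernoff inequality [15, Theorem 1.1] in the following form. Suppose that independent positive semidefinite matrices of order $n_0$ have norms at most $R$ and expectations summing to $I$. Then their sum is at least $I/2$ with probability at least $1-n_0e^{-1/(8R)}$.

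Apply this to the sampled matrices $H^{-1/2}H_{kd}H^{-1/2}/N$, for which $R\le C/(K\log T)$. For $K$ large enough, the event $\mathcal G=\{\hat H\succeq H/2\}$ has probability at least $1-T^{-3}$.

On $\mathcal G$,
$$\hat H^{-1}=H^{-1}-H^{-1}\Delta H^{-1}+H^{-1}\Delta\hat H^{-1}\Delta H^{-1}.$$
In an eigenbasis of $H$, the inequality $x^2y+xy^2\le x^3+y^3$ for $x,y\ge0$ gives
$$\operatorname{tr}(H^{-2}\Delta H^{-1}\Delta)\le\operatorname{tr}(H^{-3}\Delta^2).$$
Let $\Pi$ project onto the $\delta$ coordinates. On $\mathcal G$ we therefore have
$$\operatorname{tr}M_1(\hat\xi)^{-1}\le V:=\operatorname{tr}M_1(\xi)^{-1}-\operatorname{tr}(\Pi H^{-1}\Delta H^{-1})+2\operatorname{tr}(H^{-3}\Delta^2).$$
Since $E\Delta=0$ and $E\Delta^2\preceq2H/N$, we get $EV\le\operatorname{tr}M_1(\xi)^{-1}+CT/N$. Always $|V|\le CT^{5/2}$, so $E(V\mid\mathcal G)\le EV+C$. Some outcome in $\mathcal G$ thus satisfies the required bound for $M_1$. By (A1), it does so for all $b$ and $\rho$. No sampled delay equals $T$.

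For the converse, we may assume $N\ge2$, since $M=0$ when $N=1$. At most $N$ of the $p_d$ are nonzero, so
$$\operatorname{tr}(PP')=\sum_dp_d^2(T-d)\ge\frac1T\sum_d\{p_d(T-d)\}^2\ge\frac{(T-\mu)^2}{NT}\ge\frac TN-\mu .$$
By (A4), $A\ge mT+m\mu+\operatorname{tr}(PP')\ge mT+T/N$. ∎

### A.7 Proof of Proposition 1

Let $\Sigma$ be the error covariance within a cluster. Normalize the spectral density $\gamma$ so that $(2\pi)^{-1}\int_{-\pi}^{\pi}\gamma=\sigma^2$.

(a) Knowledge of the period and cluster effects can only reduce the best linear unbiased variance. The information for $\delta_k$ is then $\sum_iZ_{d_i}'\Sigma^{-1}Z_{d_i}$, summed over the $N_k$ clusters assigned to intervention $k$. For any complex vector $x$,
$$x^*\Sigma^{-1}x=\max_y(2\operatorname{Re}x^*y-y^*\Sigma y)\le\frac1{2\pi}\int_{-\pi}^{\pi}\frac{|\hat x|^2}\gamma .$$

Take $x=Z_d\phi$, where $\phi_t=T^{-1/2}e^{i\omega t}$. The right side is $1-d/T$ times the Fejér mean of $1/\gamma$ of order $T-d$ at $\omega$. It is at most $1/\gamma(\omega)+o(1)$, uniformly in $d$ and $\omega$. This follows from Fejér's theorem when $T-d\ge\sqrt T$, and from boundedness of $1/\gamma$ otherwise.

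Apply the Cauchy–Schwarz inequality in the discrete Fourier basis. The total variance for $\delta_k$ is then at least
$$\frac{1-o(1)}{N_k}\sum_{j=1}^T\gamma(2\pi j/T)=\frac{\{1-o(1)\}T\sigma^2}{N_k}.$$
The claim follows from $\sum_k1/N_k\ge m^2/N$.

(b) Write the least squares estimator as $L\bar y$. Let $Z$ be the matrix of exposure indicators, and let $L_0=(Z'Z)^{-1}Z'$. Since $(L-L_0)Z=0$, the Frobenius norms satisfy
$$\|L\|_F^2=\|L_0\|_F^2+\|L-L_0\|_F^2.$$
Theorem 3, with $b=0$ and $\rho=1$, gives $\|L\|_F^2\le\{1+o(1)\}m^2T/N$. The $mT$ exposure counts sum to at most $NT$, so $\|L_0\|_F^2\ge m^2T/N$. Hence $\|L-L_0\|_F^2=o(T/N)$.

The estimation error is $L\epsilon$. Each row of $L_0$ averages observations from distinct clusters, so
$$E|L_0\epsilon|^2=\sigma^2\|L_0\|_F^2=\{1+o(1)\}m^2T\sigma^2/N.$$
The remainder satisfies $E|(L-L_0)\epsilon|^2\le(\max\gamma)\|L-L_0\|_F^2=o(T/N)$. Therefore $E|L\epsilon|^2=\{1+o(1)\}m^2T\sigma^2/N$. Dividing by $mT$ completes the proof. ∎
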